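\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathcal{P}}
\usepackage{hyperref}

\begin{document}
\title{Unimodality of Partitions in Ferrers Diagrams\\ with a Fixed Number of Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
Let $G_\lambda$ count by size the partitions inside the Ferrers diagram of $\lambda$, and let $F_\lambda$ be its analogue for distinct parts. Zbarsky proved that $G_\lambda$ is unimodal when $\lambda$ has $b\ge5$ parts and is large and nearly rectangular. We replace near-rectangularity by the condition that at least $K$ cells lie below the fourth row, where $K$ is an absolute constant, and we prove the same for $F_\lambda$. In particular, for each sufficiently large $b$, only finitely many partitions with $b$ parts give a nonunimodal $G_\lambda$ or $F_\lambda$.

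\section{Introduction}
For a partition $\lambda=(\lambda_1,\ldots,\lambda_b)$, write $|\lambda|$ for its size, $\ell(\lambda)=b$ for its length, and
\[
r_k(\lambda)=\lambda_{k+1}+\lambda_{k+2}+\cdots
\]
for the number of cells below row $k$. Let $G_\lambda(q)=\sum q^{|\mu|}$, summed over the partitions $\mu$ with $\mu_i\le\lambda_i$ for all $i$. When $\lambda$ has distinct parts, let $F_\lambda(q)$ be the same sum over those $\mu$ whose nonzero parts are distinct. A polynomial is \emph{unimodal} if its coefficients weakly increase and then weakly decrease.

For a rectangle, $G_\lambda$ is a Gaussian binomial coefficient, whose unimodality is classical. Stanton~\cite{Stanton} showed that $G_\lambda$ is unimodal when $b\le3$ and found infinitely many counterexamples with $b=4$. Stanley and Zanello~\cite{SZ} did the same for $F_\lambda$, and Alpoge~\cite{Alpoge} proved that $F_{(n,n-1,\ldots,n-b+1)}$ is unimodal for $n\gg b$.

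The closest earlier work is by Zbarsky~\cite{Z}. He showed that counterexamples have positive density when $b=4$. His main theorem \cite[Theorem 12]{Z} says that for each $b\ge5$ there is an $\epsilon>0$ such that $G_\lambda$ is unimodal if $\lambda_1\gg b$,
\[
\lambda_{\lfloor b/2\rfloor}>(1-\epsilon)\lambda_1,\qquad\text{and}\qquad \lambda_b\ge\tfrac{2b-5}{2b-4}\lambda_1 .
\]
He conjectured an analogue for $F_\lambda$ \cite[Conjecture 15]{Z}. He also conjectured that both polynomials are unimodal whenever $\lambda_1\ge b\ge5$, apart from finitely many cases with $b=6$ \cite[Conjecture 13]{Z}. We know of no later improvement of his theorem.

Our main result, Theorem~\ref{main}, is that \emph{there is an absolute constant $K$ such that $G_\lambda$ and $F_\lambda$ are unimodal whenever $\lambda_1\gg b$ and $r_4(\lambda)\ge K$}. The ratios of the parts are unrestricted, and the second condition is automatic for $b\ge K+4$. This proves the first of the two conjectures. It proves the second, up to finitely many exceptions, for each $b\ge K+4$. We do not prove the second conjecture in full, and we do not compute $K$.

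In section~\ref{sec:gf} we collect formulas for the generating functions, and in section~\ref{sec:ends} we treat the two ends of the coefficient sequence. Section~\ref{sec:osc} bounds the oscillation of the coefficients for an arbitrary shape. Sections~\ref{sec:concave} and~\ref{sec:two} handle shapes in which at least three rows, respectively exactly two rows, are comparable in length to the first. We combine these cases in section~\ref{sec:main} and describe what remains open in section~\ref{sec:conj}.

\section{Generating Function}\label{sec:gf}
We treat both problems together. Fix $\delta\in\{0,1\}$. A \emph{shape} is a partition if $\delta=0$ and a partition with distinct parts if $\delta=1$. Put $x^+=x+\delta$ for $x>0$ and $0^+=0$, so that $\mu$ is a shape exactly when $\mu_i\ge\mu_{i+1}^+$ for all $i$. The shapes inside $\lambda$ form a distributive lattice $\PP(\lambda)$, namely the lattice of order ideals of the ordinary or shifted diagram. Its generating function $H_\lambda$ is $G_\lambda$ or $F_\lambda$. We write
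\[
T_\lambda=H_\lambda(1),\qquad N_\lambda=\max(\lambda_1,\ell(\lambda)),\qquad \bar\lambda=(\lambda_2,\lambda_3,\ldots).
\]
For a shape $\pi$ and $x\ge0$, let $\pi[x]$ be the largest $\nu\in\PP(\pi)$ with $\nu_1^+\le x$. Sorting by the number of nonzero parts gives
\begin{equation}\label{FG}
F_\pi=\sum_{c=0}^{\ell(\pi)}q^{\binom{c+1}2}G_{(\pi_1-c,\,\pi_2-c+1,\,\ldots,\,\pi_c-1)}.
\end{equation}

Let $H_\lambda=\sum a_nq^n$ and $d_n=a_n-a_{n-1}$. Summing over the first row, as in \cite{Stanton,Z}, gives $d_n=u_n-v_n$, where
\begin{equation}\label{uv}
\sum u_nq^n=\sum_{\nu\in\PP(\bar\lambda)}q^{|\nu|+\nu_1^+},\qquad \sum v_nq^n=q^{\lambda_1+1}H_{\bar\lambda}.
\end{equation}

Now fix $k$. For a sequence $c=(c_1,\ldots,c_m)$ of $m\ge0$ positive integers with sum at most $k$, set
\[
c_0=k-\sum_{i=1}^mc_i,\qquad h_c(\beta)=\sum_{i=1}^mc_i\beta_{c_1+\cdots+c_i},\qquad Q_c=\prod_{i=0}^m\prod_{j=1}^{c_i}(1-q^j),\qquad c!=\prod_{i=0}^mc_i!.
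\]
Summing geometric series over $\mu_1,\ldots,\mu_k$ in turn gives, for $\kappa_1\ge\cdots\ge\kappa_k\ge0$,
\begin{equation}\label{formula}
G_\kappa=\sum_c(-1)^m\frac{q^{h_c(\kappa_1+1,\ldots,\kappa_k+1)}}{Q_c}.
\end{equation}
This is \cite[Corollary 2]{Z} in different notation. For real $\alpha_1\ge\cdots\ge\alpha_k>0$, let
\[
\Pi_\alpha=\{x\in\mathbb R^k: x_1\ge\cdots\ge x_k\ge0,\ x_i\le\alpha_i\text{ for all }i\}.
\]
The same calculation with integrals shows that the density of $x_1+\cdots+x_k$ under Lebesgue measure on $\Pi_\alpha$ is
\begin{equation}\label{density}
f_\alpha(t)=\sum_c(-1)^m\frac{(t-h_c(\alpha))_+^{k-1}}{(k-1)!\,c!},\qquad\text{where } y_+=\max(y,0).
\end{equation}

\section{Ascending and Descending Segments}\label{sec:ends}
A \emph{box} is a subset of $\PP(\lambda)$ that is a product of saturated chains. Its generating function has the form $q^a\prod_i(1+q+\cdots+q^{s_i})$, which is symmetric and unimodal. The decomposition into boxes below is adapted from the proof of \cite[Proposition 7]{Z}.

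\begin{proposition}\label{ends}
We have $d_n\ge0$ for $n\le\lambda_1$, and $a_n\ge a_{n+1}$ for $n\ge|\lambda|-N_\lambda/(2+2\delta)$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{uv}. For the second, let $X$ be an upward closed set of cells that is a union of mutually incomparable chains. If we fix $\mu\setminus X$, the possible $\mu$ form a box centered at or below $|\lambda|-|X|/2$. Hence $a_n\ge a_{n+1}$ from that point on.

We may take $X$ to be the last cells of the rows, so that $|X|=\ell(\lambda)$. We may instead take the lowest cells of the columns, using only columns $\ell(\lambda),\ldots,\lambda_1$ when $\delta=1$. Then $|X|$ is $\lambda_1$ if $\delta=0$ and $\lambda_1-\ell(\lambda)+1$ if $\delta=1$. One of the two choices has $|X|\ge N_\lambda/(1+\delta)$.
\end{proof}

\begin{corollary}\label{flat}
If $\lambda_1\ge2\lambda_2+r_2(\lambda)+1-\lambda_3/4$, then $H_\lambda$ is unimodal.
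\end{corollary}
\begin{proof}
Let $\tau=(\lambda_3,\lambda_4,\ldots)$ and $D=2\lambda_2+|\tau|+1$. We have
\[
\sum u_nq^n=\sum_{x=0}^{\lambda_2}q^{x+x^+}H_{\tau[x]}.
\]
By Proposition~\ref{ends}, each summand is weakly decreasing from $D-\lambda_3/4\le\lambda_1$ onward. The same proposition shows that $v_n$ is weakly increasing up to $\lambda_1+1+\lambda_2\ge D$. Thus $d_n$ is nonnegative for $n\le\lambda_1$ and weakly decreasing for $\lambda_1\le n\le D$. For $n>D$ it is nonpositive, because $u_n=0$.
\end{proof}

We use this in place of \cite[Corollary 3]{Z}, whose hypothesis $2\lambda_1\ge|\lambda|$ is not sufficient. For $\lambda=(24,16,4,4)$, equation \eqref{uv} gives $d_{31}=6-7<0$ and $d_{32}=9-8>0$.

\section{Oscillation}\label{sec:osc}
For a polynomial $H=\sum t_iq^i$, define
\[
V(H)=\sum_i|t_i-t_{i-1}|,\qquad U_j=t_j+t_{j+2}+\cdots,\qquad A_j=U_j-U_{j-1},\qquad B_j=U_j+U_{j-1}.
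\]
Then $A_j=(t_j-t_{j-1})+(t_{j+2}-t_{j+1})+\cdots\le V(H)$. By summation by parts, every partial sum of $\sum t_i\zeta^i$ is $O_\zeta(V(H))$ when $\zeta\ne1$ is a root of unity.

We need two facts about a box with least size $a$ and chain lengths $s_i$.
\begin{enumerate}
\item[(B1)] Each rank contains at most a fraction $\eta(\sum s_i)$ of the box, for a fixed function $\eta$ decreasing to $0$. This is standard, as the rank distribution is log-concave with variance at least $\frac14\sum s_i$.
\item[(B2)] The box contributes at most $1$ to $A_j$. It contributes a positive amount only if all $s_i$ are even, $a\ge j$, and $a\equiv j\pmod2$. Indeed, it has a matching by cover relations that is perfect if some $s_i$ is odd, and that misses only the least element otherwise. A matched pair contributes $0$ or $-1$.
\end{enumerate}

\begin{lemma}\label{variation}
\textup{(a)} As $|\pi|\to\infty$, we have $V(H_\pi)=o(T_\pi)$.

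\textup{(b)} As $r_1(\pi)\to\infty$, we have $V\big(\sum_{\nu\in\PP(\pi)}q^{|\nu|+\psi(\nu_1)}\big)=o(T_\pi)$, uniformly over functions $\psi$ with nonnegative integer values.
\end{lemma}
\begin{proof}
(a) First let $\delta=0$. After transposing we may assume $\pi_1\to\infty$. Take $\nu\in\PP(\pi)$ uniformly at random and put $S=\nu_1-\nu_2+\nu_3-\cdots$. Fixing the even rows leaves a box with $\sum s_i\ge S$, and fixing the odd rows leaves a box with $\sum s_i\ge\nu_1-S$. On a box of the second kind, $S$ determines $|\nu|$. So by (B1), for all positive integers $M,M'$,
\[
\Pr(S\le M)\le\Pr(\nu_1\le M+M')+(M+1)\eta(M').
\]
The number of $\nu$ with $\nu_1=x$ weakly increases for $0\le x\le\pi_1$, so the first term tends to $0$. Since $M'$ is arbitrary, $\Pr(S\le M)\to0$. Boxes of the first kind now give
\[
V(G_\pi)/T_\pi\le2\eta(M)+2\Pr(S\le M),
\]
and $M$ is arbitrary.

For $\delta=1$, apply this to each term of \eqref{FG}. At most $M+2$ terms involve a partition of size at most $M$, and these contribute $O_M(1)$.

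(b) The variation is at most $\sum_{x\le\pi_1}V(H_{\bar\pi[x]})$, while $T_\pi=\sum_{x\le\pi_1}T_{\bar\pi[x]}$. Once $r_1(\pi)>M$, we have $|\bar\pi[x]|>M$ for all $x>M+1$. Apply (a) to these terms; the others contribute $O_M(1)$.
\end{proof}

The injection in the next proof is suggested by the $2$-quotient of a partition.

\begin{lemma}\label{sqrt}
For $H=H_\pi$ and every $j$, we have $A_j\le\sqrt{(\ell(\pi)+1)^\delta B_j}$.
\end{lemma}
\begin{proof}
By \eqref{FG} and Cauchy--Schwarz, it suffices to treat $\delta=0$. Pad $\pi$ with a zero if necessary to have an even number of rows. If the even rows are fixed to be $x=(x_1,x_2,\ldots)$, then row $2i-1$ ranges over $[x_i,y_i]$, where $y_i=\min(x_{i-1},\pi_{2i-1})$ and $x_0=\infty$. By (B2), $A_j\le|\mathcal K|$, where $\mathcal K$ is the set of $x$ with every $y_i-x_i$ even and $2\sum x_i\ge j$.

Given $x,\tilde x\in\mathcal K$, put $z_i=\min(\tilde y_i,\pi_{2i})-\tilde x_i\ge0$. Starting from $\nu_0=\infty$, define
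\[
\nu_{2i-1}=\min(\nu_{2i-2},\pi_{2i-1})-\frac{y_i-x_i}2,\qquad
\nu_{2i}=\min(\nu_{2i-1},\pi_{2i})-\Big\lfloor\frac{z_i}2\Big\rfloor .
\]
Since $\min$ is concave, induction gives $\nu_{2i-1}\ge(x_i+\tilde y_i)/2$ and $\nu_{2i}\ge(x_i+\tilde x_i)/2$. Hence $\nu\in\PP(\pi)$ and $|\nu|\ge j$.

From $\nu$ we can read off all $y_i-x_i$ and $\lfloor z_i/2\rfloor$. These determine $x$ and $\tilde x$ one entry at a time, because $\tilde x_i\equiv\tilde y_i\pmod2$. Therefore $|\mathcal K|^2\le B_j$.
\end{proof}

For $\nu\in\PP(\pi)$, let $\omega(\nu)=|\nu|+\nu_1^+$. Let $w_m$ and $W_m$ count the $\nu$ with $\omega(\nu)=m$ and $\omega(\nu)\le m$, respectively. The next lemma says that $\omega$ has no narrow bottleneck. Concave weights like those in its proof are familiar from mixing times of lattice paths~\cite{Wilson,Gerin}.

\begin{lemma}\label{iso}
For nonempty $\pi$ and every $m$, we have $\min(W_m,T_\pi-W_m)=O\big(N_\pi^6(w_m+1)\big)$, with an absolute implied constant.
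\end{lemma}
\begin{proof}
Write $N=N_\pi$ and $\ell=\ell(\pi)$. When the other rows are fixed, $\nu_i$ ranges from $l_i=\nu_{i+1}^+$ to $l_i'=\min(\pi_i,(\nu_{i-1}-\delta)_+)$, with $\nu_0=\infty$. Call such a family a \emph{line in direction $i$}. Set
\[
\Psi(\nu)=\sum_{i=1}^\ell\rho_i(2\nu_i-l_i-l_i'),\qquad \rho_i=i(2\ell+1-i).
\]
The $i$th summand sums to zero on each line in direction $i$, so $\Psi$ has mean zero.

Suppose we raise $\nu_i$ by $1$. If $\delta=0$ or $\nu_i>0$, then $\Psi$ grows by at least $2\rho_i-\rho_{i-1}-\rho_{i+1}=2$, and $\omega$ by at most $2$. Otherwise $\Psi$ grows by $2\rho_i-2\rho_{i-1}\ge4$, and $\omega$ by at most $3$. So $\Psi-\omega$ is weakly increasing on $\PP(\pi)$, as is the indicator $\chi$ of $\omega>m$.

By the FKG inequality~\cite{FKG}, increasing functions on a finite distributive lattice are nonnegatively correlated under the uniform measure. Thus
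\[
\sum_\nu\chi\Psi=T_\pi\operatorname{Cov}(\chi,\Psi)\ge T_\pi\operatorname{Cov}(\chi,\omega)\ge\frac{W_m(T_\pi-W_m)}{T_\pi}\ge\frac12\min(W_m,T_\pi-W_m).
\]

On the other hand, a line in direction $i$ contributes $O(N^4)$ to the $i$th part of this sum, and contributes nothing if $\chi$ is constant on it. A line on which $\chi$ is not constant contains the empty partition or a point with $\omega\in\{m-1,m\}$. Hence the sum is $O(N^5(w_m+w_{m-1}+1))$. Finally, a cell can be added below the first row of $\nu$ unless $\nu=(x,\bar\pi[x])$ for some $x$. This gives $w_{m-1}\le Nw_m+N+1$.
\end{proof}

\section{Concavity}\label{sec:concave}
In this section we fix $k\ge3$ and $\alpha_1\ge\cdots\ge\alpha_k>0$ with
\begin{equation}\label{nonflat}
\alpha_1<2\alpha_2+\alpha_3+\cdots+\alpha_k,
\end{equation}
and we write $f=f_\alpha$ and $|\alpha|=\sum\alpha_i$. The function $f$ is $C^{k-2}$ by \eqref{density}. It is positive on $(0,|\alpha|)$, and it is log-concave by the Brunn--Minkowski inequality. Burrull, Gui and Hu~\cite{BGH} used that inequality in this way for affine Bruhat intervals.

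To control individual coefficients we need strict concavity at the maximum. This comes from the equality case of Minkowski's quadratic inequality, due to Bol~\cite{Bol}; see \cite[Theorem 2.2]{SvH}. We use the following consequence.

\begin{quote}
Let $K_0,K_1$ be full-dimensional polytopes in $\mathbb R^d$ with $d\ge3$, and let $V_i$ be the mixed volume of $i$ copies of $K_1$ and $d-i$ copies of $K_0$. Then $V_1^2\ge V_0V_2$. If equality holds, there are $a\ge0$ and $z\in\mathbb R^d$ such that $K_1$ and $aK_0+z$ have the same supporting hyperplane in the direction of each facet normal of $K_0$.
\end{quote}

\begin{lemma}\label{strict}
The function $f$ has a unique maximum point $t^*$, with $f'>0$ on $(0,t^*)$ and $f'<0$ on $(t^*,|\alpha|)$. If $k\ge4$, then $f''(t^*)<0$. If $k=3$, then
\begin{equation}\label{window}
\alpha_1<t^*<\min(\alpha_1+\alpha_2,\ \alpha_1+2\alpha_3,\ 2\alpha_2+\alpha_3).
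\end{equation}
\end{lemma}
\begin{proof}
Let $t^*$ be the least maximum point. Integrating out $x_1$ gives $f'=u-v$, where $u$ and $v$ are the densities of $2x_2+x_3+\cdots+x_k$ and $\alpha_1+x_2+\cdots+x_k$ on $\Pi_{(\alpha_2,\ldots,\alpha_k)}$. We have $v(\alpha_1)=0$, and $u(\alpha_1)>0$ by \eqref{nonflat}. So $t^*>\alpha_1$.

Suppose $k=3$. If $2\alpha_2+\alpha_3<|\alpha|$, then $u=0<v$ at $2\alpha_2+\alpha_3$. So in any case $t^*<2\alpha_2+\alpha_3$. Next let $s=\min(\alpha_2,2\alpha_3)$ and $t=\alpha_1+s$. Then $v(t)=s/2$, while $u(t)$ is half the length of
\[
[0,\alpha_3]\cap[t-2\alpha_2,\ t/3].
\]
If $\alpha_2>\alpha_3$, this length is at most $\alpha_3<s$. If $\alpha_2=\alpha_3$, it is less than $\alpha_3=s$, since either $t-2\alpha_2>0$ or $t/3<\alpha_3$. Thus $f'(t)<0$, which proves \eqref{window}. On the interval in \eqref{window}, the terms of \eqref{density} with $m=2$ vanish, so $f''\le\frac16-\frac12$ almost everywhere. Hence the maximum is unique.

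Suppose $k\ge4$ and $f''(t^*)=0$. Choose $t'>t^*$ so close that no vertex of $\Pi_\alpha$ has coordinate sum in $(t^*,t']$. Let $K_0,K_1$ be the slices of $\Pi_\alpha$ with coordinate sums $t^*,t'$. The slices between them are $(1-s)K_0+sK_1$. So $f'(t^*)=0$ says $V_1=V_0$, and $f''(t^*)=0$ then says $V_2=V_0$.

Bol's theorem now applies. Since $V_1$ depends only on the support function of $K_1$ at the facet normals of $K_0$, we get $V_1=aV_0$ and $a=1$. In the ambient space, the translation is a vector $z\in\mathbb R^k$ with $\sum z_i=t'-t^*>0$. Say that a facet of $\Pi_\alpha$ is \emph{cut} if $t^*$ is interior to the range of the coordinate sum on it. A cut facet meets $K_0$ in a facet and also meets $K_1$, so $z$ is parallel to it. We show that this forces $z=0$, a contradiction.

Put $x_{k+1}=\alpha_{k+1}=z_{k+1}=0$. The facet $x_1=\alpha_1$ is cut, so $z_1=0$. For $1\le i\le k$, the facet $x_i=x_{i+1}$ is cut, giving $z_i=z_{i+1}$, unless
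\begin{equation}\label{uncut}
t^*\ge|\alpha|-(\alpha_i-\alpha_{i+1}).
\end{equation}
If at most one $i$ satisfies \eqref{uncut}, then $z=0$.

Applying Proposition~\ref{ends} with $\delta=0$ to large dilates of $\alpha$ shows that $t^*\le|\alpha|-\alpha_1/2$. So \eqref{uncut} requires $\alpha_i-\alpha_{i+1}\ge\alpha_1/2$. These differences sum to $\alpha_1$, and the last one is positive. If two indices satisfy \eqref{uncut}, they are therefore $k$ and some $i<k$, and
\[
\alpha_1=\cdots=\alpha_i=2\alpha_{i+1}=\cdots=2\alpha_k,\qquad t^*=(k+i-1)\alpha_1/2.
\]
On the facet $x_{i+1}=\alpha_{i+1}$ the coordinate sum ranges over $[(i+1)\alpha_1/2,|\alpha|]$, so this facet is cut. Thus $z_{i+1}=0$, and again $z=0$.

Hence $f''(t^*)<0$, and the maximum is unique. For all $k\ge3$, the signs of $f'$ follow from log-concavity.
\end{proof}

\begin{proposition}\label{three}
Consider a sequence of shapes $\lambda$ with $L=\lambda_1\to\infty$, $\lambda_i/L\to\alpha_i$ for $i\le k$, $r_k(\lambda)=o(L)$, and $r_4(\lambda)\to\infty$. Then $H_\lambda$ is eventually unimodal.
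\end{proposition}
\begin{proof}
Let $\tau=(\lambda_{k+1},\ldots)$ and $T=T_\tau$. Fix the part $\nu\in\PP(\tau)$ of $\mu$ below row $k$, and subtract $\delta(k-i)+\nu_1^+$ from $\mu_i$ for $i\le k$. The first $k$ rows become an ordinary partition, to which \eqref{formula} applies. This gives
\begin{equation}\label{expansion}
H_\lambda=E+\sum_c(-1)^m\frac{q^{e_c}}{Q_c}\sum_{\nu\in\PP(\tau)}q^{|\nu|+c_0\nu_1^+},\qquad e_c=h_c(\lambda)+O(1).
\end{equation}
Here $E=0$ if $\delta=0$. If $\delta=1$, then $E=F_{(\lambda_1,\ldots,\lambda_{k-2})}$ counts the $\mu$ with at most $k-2$ nonzero parts. By \eqref{uv}, the first and second differences of the coefficients of $E$ are $O(L^{\max(k-4,0)})$. This is $o(TL^{k-3})$, because $T\to\infty$ when $k=3$. So we may ignore $E$.

The function $1/Q_c$ has a pole of order $k$ at $1$, and poles of order at most $\lfloor k/2\rfloor$ at other roots of unity. The coefficient of $q^n$ in \eqref{expansion} involves its coefficients at
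\[
x=n-e_c-|\nu|-c_0\nu_1^+=n-Lh_c(\alpha)+o(L),
\]
where the error is uniform in $\nu$. By partial fractions and \eqref{density}, uniformly for $0\le n\le|\lambda|$,
\begin{equation}\label{first}
d_n=TL^{k-2}\big(f'(n/L)+o(1)\big).
\end{equation}

For second differences we use, for $x\ge0$,
\[
[q^x]\frac{(1-q)^2}{Q_c}=\frac{x^{k-3}}{(k-3)!\,c!}+x^{k-3}\sum_{\zeta\ne1}C_{c,\zeta}\zeta^x+O\big((1+x)^{k-4}\big),
\]
where $\zeta$ runs over finitely many roots of unity. The error term is absent when $k=3$. We claim that the oscillating terms contribute $o(TL^{k-3})$ to $d_n-d_{n-1}$.
\begin{itemize}
\item If $k\ge5$, they vanish, since $\lfloor k/2\rfloor<k-2$.
\item If $k=4$, they occur only when $\zeta=-1$ and $c_0,\ldots,c_m$ are all even. Then $(-1)^x=\pm(-1)^{|\nu|}$ with a sign independent of $\nu$, and $x_+$ varies by $o(L)$ with $\nu$. The contribution is $O(L|H_\tau(-1)|)+o(TL)$, which is $o(TL)$ by Lemma~\ref{variation}(a).
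\item If $k=3$, each contributes a bounded multiple of a partial sum of $\sum t_i\zeta^{-i}$, where $t_i$ counts the $\nu$ with $|\nu|+c_0\nu_1^+=i$. This is $o(T)$ by Lemma~\ref{variation}(b), since $r_1(\tau)=r_4(\lambda)$.
\end{itemize}

Thus $d_n-d_{n-1}=TL^{k-3}(f''(n/L)+o(1))$ when $k\ge4$. When $k=3$ and $n/L$ is near $t^*$, \eqref{window} shows that the terms with $c=()$ and $c=(1)$ are present for all $\nu$, and the terms with $m=2$ are absent. The remaining terms have a negative sign, so $d_n-d_{n-1}\le(\frac16-\frac12+o(1))T$.

In both cases there is an $\epsilon>0$ such that eventually $d_n$ is decreasing for $|n/L-t^*|\le2\epsilon$. By \eqref{first} and Lemma~\ref{strict}, eventually $d_n>0$ for $L\le n\le(t^*-\epsilon)L$, and $d_n<0$ for $(t^*+\epsilon)L\le n\le|\lambda|-L/4+1$. Proposition~\ref{ends} covers the remaining $n$.
\end{proof}

\section{Two Long Rows}\label{sec:two}
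When only two rows are long, the limiting density has a corner or a plateau at its maximum, and unimodality depends on the other rows. In this section $\tau=(\lambda_3,\lambda_4,\ldots)$, and $U_j,A_j,B_j,w_m,W_m$ refer to $\PP(\tau)$.

\begin{lemma}\label{reduction}
If $\lambda_2\ge3|\tau|+3$ and $H_\lambda$ is not unimodal, then there are $j,m$ with
\begin{equation}\label{bad}
U_{j-1}<W_{m-1}\le W_m<U_j.
\end{equation}
\end{lemma}
\begin{proof}
For $n\le\lambda_1$ we have $d_n\ge0$. Let $n>\lambda_1$ and $m=n-\lambda_1-1$. In \eqref{uv}, write an element of $\PP(\bar\lambda)$ as $(y,\nu)$ with $\nu\in\PP(\tau)$ and $\nu_1^+\le y\le\lambda_2$. Then $u_n$ counts solutions of $2y+\delta+|\nu|=n$, for which $y\ge\nu_1^+$ is automatic. Hence
\[
u_n=U_{n-\delta-2\lambda_2},\qquad v_n=\#\{\nu:\omega(\nu)\le m\le|\nu|+\lambda_2\}.
\]
If $m>\lambda_2$, then $v_n=\#\{\nu:|\nu|\ge m-\lambda_2\}\ge u_n$, so $d_n\le0$. If $m\le\lambda_2$, then $v_n=W_m$, so $d_{n+2}\le d_n$ within this range.

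Choose $n<n'$ with $d_n<0<d_{n'}$ and $n'-n$ minimal. Both lie in the range $0\le m\le\lambda_2$, so $n'=n+1$. This gives \eqref{bad}.
\end{proof}

\begin{proposition}\label{two}
There is an absolute constant $M$ such that $H_\lambda$ is unimodal whenever $r_4(\lambda)\ge M$ and $\lambda_2\ge3r_2(\lambda)+3$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of shapes $\tau$ with $r_2(\tau)\to\infty$, each satisfying \eqref{bad} for some $j,m$. We pass to subsequences freely, and $\gamma$ denotes positive constants that are fixed along the sequence. Write $N=N_\tau$, $T=T_\tau$, $A=A_j$, and $B=B_j$. By \eqref{bad} and $U_j+U_{j-1}\le T$,
\begin{equation}\label{AB}
A\ge w_m+2,\qquad \min(W_m,T-W_m)\ge U_{j-1}=\tfrac12(B-A).
\end{equation}
Since $A>0$, Proposition~\ref{ends} gives $j-1<|\tau|-N/4$. Hence
\begin{equation}\label{top}
B\ge\#\{\nu\in\PP(\tau):|\nu|\ge|\tau|-N/4\}.
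\end{equation}

\medskip\noindent\emph{The shape of $\tau$.}
Lemma~\ref{iso} and \eqref{AB} give $B=O(N^6A)$. Lemma~\ref{sqrt} then gives $B=O(N^{13})$.

The lattice $\PP(\tau)$ is a lower Bruhat interval in a parabolic quotient of a Weyl group of type $A$ or $B$~\cite{Stanley}. By Bj\"orner and Ekedahl \cite[Theorem A]{BE}, its rank numbers therefore satisfy $t_i\le t_{|\tau|-i}$ for $i\le|\tau|/2$. With \eqref{top}, this shows that only $O(N^{13})$ elements have size at most $N/4$.

Let $y=\lceil N^{1/4}\rceil$. If $\tau_{53}\ge y$, then the $\binom y{53}\ge\gamma N^{53/4}$ partitions into $53$ distinct parts at most $y$ would all be such elements. So $\tau_{53}<y$. When $\delta=0$, the same holds for the $53$rd column. Thus at most $y^2$ cells lie outside the first $53$ rows and, when $\delta=0$, the first $53$ columns.

We may therefore assume that the first $p$ rows and the first $s$ columns have lengths asymptotic to positive multiples of $N$, and that the remaining cells form a shape $\theta$ with $|\theta|=o(N)$. Here $p+s\ge1$, and $s=0$ if $\delta=1$.

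\medskip\noindent\emph{A lower bound for $w_m$.}
An element $\nu\in\PP(\tau)$ is determined by its \emph{core} $\kappa=\nu\cap\theta\in\PP(\theta)$ and the lengths of its first $p$ rows and $s$ columns. When these lengths all exceed $|\theta|+p+s+1$, the constraints on them do not involve $\kappa$, and the rows and columns do not constrain each other. Only $o(T_\theta N^{p+s})$ elements have a smaller length.

Hence $T$ has order $T_\theta N^{p+s}$, and the lengths divided by $N$ become uniformly distributed on a product of two polytopes of the form $\Pi_\beta$. Up to $o(N)$, the size $|\nu|$ is the sum of the lengths, and $\omega(\nu)$ is this sum with the first row counted twice if $p\ge1$.

By \eqref{top}, $B\ge\gamma T$. By Lemma~\ref{variation}(a), $A=o(T)$. So \eqref{AB} shows that $m/N$ stays away from both ends of the limiting range of $\omega/N$.

Unless $(p,s)=(1,0)$, some length has coefficient $1$ in $\omega$. For each core, choose the other lengths freely in a small cube around an interior point at level $m$, and solve for that one. This gives
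\begin{equation}\label{wlower}
w_m\ge\gamma T_\theta N^{p+s-1}.
\end{equation}
If $\delta=1$, then $\theta$ contains a staircase, so $\ell(\tau)\le p+\log_2T_\theta$. Comparing \eqref{wlower} with $w_m<A$ and Lemma~\ref{sqrt}, we find for either value of $\delta$ that
\[
T_\theta N^{p+s-2}=O(1+\log T_\theta).
\]
So either $p+s=1$, or $p+s=2$ and we may take $\theta$ fixed. The case $(p,s)=(2,0)$ is impossible, since there $|\theta|=r_2(\tau)\to\infty$. In each of the other four cases we contradict $A\ge w_m+2$.

\medskip\noindent\emph{One column: $(p,s)=(0,1)$.}
Each core gives a chain, so $A\le T_\theta$ by (B2). Each of these chains meets $\omega=m$, so $w_m\ge T_\theta$.

\medskip\noindent\emph{One row and one column: $(p,s)=(1,1)$.}
The nonempty $\nu$ with a given core form a box. So $A\le T_\theta+1=O(1)$, while $w_m\ge\gamma N$.

\medskip\noindent\emph{One row: $(p,s)=(1,0)$.}
Here $r_1(\theta)\to\infty$. By Lemma~\ref{variation}(b), each of $|\kappa|$ and $|\kappa|+\kappa_1^+$ has a given parity for $(\frac12+o(1))T_\theta$ cores. Every core with $|\kappa|\equiv m-\delta\pmod 2$ contributes to $w_m$, so $w_m\ge(\frac12-o(1))T_\theta$. Since $|\theta|=o(N)$, we have $j\le\tau_1$. Applying \eqref{uv} to $\tau$ then gives, with congruences modulo $2$,
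\[
A\le\#\{\kappa:|\kappa|+\kappa_1^+\equiv j\}-\#\{\kappa:|\kappa|+\tau_1+1\equiv j\}=o(T_\theta).
\]

\medskip\noindent\emph{Two columns: $(p,s)=(0,2)$.}
Let the first two columns have lengths $C\ge D$ in $\tau$ and $y\ge x$ in $\nu$. Let $e$ be the number of $x\in[0,D]$ with $x\equiv C\pmod2$ and $2x\ge j$. When $e>0$, let $x_0$ be the least of them.

First suppose $\theta$ is empty. Fixing $x$ leaves a chain, so (B2) shows that $j$ is even and $2\le A\le e$. There are $e(e-1)$ pairs with $x_0\le x<y\le x_0+2(e-1)$ and $y-x$ odd, and all are counted by $U_{j-1}$. Also $w_i\le\lfloor i/2\rfloor$ for $i\ge1$. Hence
\[
e(e-1)<W_{m-1}\le1+\lfloor(m-1)^2/4\rfloor,
\]
which gives $m\ge2e$.

We claim that $m\le C+3$. If not, every $\nu$ with $\omega(\nu)>m$ has $x+y\ge C+3$. Keep those of odd size, and send those of even size to the column lengths $(C+1-x,C-y)$, which have odd sum at most $C-2$. This is an injection into the elements of odd size. So $T-W_m\le T-U_j$, contrary to \eqref{bad}.

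Now each $x$ with $1\le x\le e-1$ gives an element with $y=m-2-x$ and $\omega=m$. Thus $w_m\ge e-1\ge A-1$.

Finally suppose $\theta$ is fixed and nonempty. Fixing $x$ and $\kappa$ leaves a chain with least size $2x+|\kappa|$. Both parities of $|\kappa|$ occur, so (B2) gives
\[
A\le(T_\theta-1)e+O(1).
\]
By \eqref{wlower}, $e\ge\gamma N$. Counting pairs as before for each core gives $U_{j-1}\ge T_\theta e^2-O(N)$ and $W_m\le T_\theta m^2/4+O(N)$. Hence $m\ge2e-O(1)$.

The map $(y,x)\mapsto(C-x,C-y)$ shows that at least half of the pairs have $x+y\le C$. Since $W_m<U_j\le T/2+o(T)$, it follows that $m\le C+o(N)$. Each core therefore contributes at least $\min(m/2,D)-o(N)\ge e-o(N)$ to $w_m$. So $w_m\ge T_\theta e-o(N)>A$.
\end{proof}

\section{Unimodality}\label{sec:main}
We first prove a statement that places no bound on the number of parts.

\begin{theorem}\label{general}
For each $k\ge1$ there are $\epsilon_k>0$ and $K_k$ such that $H_\lambda$ is unimodal whenever $r_k(\lambda)\le\epsilon_k\lambda_1$ and $r_4(\lambda)\ge K_k$.
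\end{theorem}
\begin{proof}
Otherwise there is a sequence of nonunimodal examples with $r_k(\lambda)=o(\lambda_1)$ and $r_4(\lambda)\to\infty$. Then $\lambda_1\to\infty$. Pass to a subsequence on which $\lambda_i/\lambda_1\to\alpha_i$ for $i\le k$. Decreasing $k$ if necessary, we may assume that all $\alpha_i$ are positive.

If $k=1$, Corollary~\ref{flat} eventually applies. If $k=2$, Proposition~\ref{two} does. If $k\ge3$ and \eqref{nonflat} fails, Corollary~\ref{flat} again applies, since $\alpha_3>0$. In the remaining case Proposition~\ref{three} applies. Each case contradicts nonunimodality.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. For every $b\ge5$, if $\lambda$ has $b$ parts, $\lambda_1$ is sufficiently large in terms of $b$, and
\[
\lambda_5+\cdots+\lambda_b\ge K,
\]
then $G_\lambda$ is unimodal. If the parts are also distinct, then $F_\lambda$ is unimodal.
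\end{theorem}
\begin{proof}
Take the constants in Theorem~\ref{general} to be valid for both values of $\delta$. Let $K=\lceil K_4\rceil$ and suppose $\lambda_1\ge K_b/\epsilon_4$. If $r_4(\lambda)\ge K_b$, apply that theorem with $k=b$, as $r_b(\lambda)=0$. Otherwise $K_4\le r_4(\lambda)\le\epsilon_4\lambda_1$, and we apply it with $k=4$.
\end{proof}

\begin{corollary}\label{consequences}
The following hold for both $G_\lambda$ and $F_\lambda$.
\begin{enumerate}
\item[\textup{(a)}] For each $b\ge K+4$, only finitely many $\lambda$ with $b$ parts give a nonunimodal polynomial.
\item[\textup{(b)}] For each $b\ge5$, only $O_b(n^4)$ of the $\Theta_b(n^b)$ shapes with $b$ parts and $\lambda_1\le n$ give a nonunimodal polynomial.
\item[\textup{(c)}] For each $b\ge5$ and each $\epsilon<1$, the polynomial is unimodal if $\lambda$ has $b$ parts, $\lambda_b>(1-\epsilon)\lambda_1$, and $\lambda_1$ is sufficiently large.
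\end{enumerate}
\end{corollary}
\begin{proof}
In (a), $r_4(\lambda)\ge b-4\ge K$. In (b), all but finitely many exceptions have $\lambda_5<K$. In (c), $\lambda_5\ge K$ once $\lambda_1$ is large.
\end{proof}

Part (c) contains Zbarsky's main theorem and proves \cite[Conjecture 15]{Z}. The fourth row in Theorem~\ref{main} cannot be replaced by the third: the nonunimodal partitions with four parts in \cite[Theorem 5]{Z} have $\lambda_4\to\infty$.

\section{Conjectures}\label{sec:conj}
Two gaps separate Theorem~\ref{main} from \cite[Conjecture 13]{Z}. We state each as a consequence of that conjecture.

\begin{conjecture}
Theorem~\ref{main} holds with $K=1$.
\end{conjecture}

What remains here is a finite list of possibilities for $(\lambda_5,\lambda_6,\ldots)$, with the first four parts arbitrary. Our proof uses compactness and does not make the list explicit.

\begin{conjecture}
There is an absolute constant $K'$ such that $G_\lambda$ and $F_\lambda$ are unimodal whenever $\lambda_1\ge\ell(\lambda)$ and $r_4(\lambda)\ge K'$.
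\end{conjecture}

Theorem~\ref{general} proves this when a bounded number of rows contain all but a sufficiently small multiple of $\lambda_1$ cells. It does not reach shapes such as the staircase $(b,b-1,\ldots,1)$, for which Stanton~\cite{Stanton} conjectured that $G_\lambda$ is unimodal.

\end{document}
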